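\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem*{known}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}
\newcommand{\cont}{\mathfrak c}
\newcommand{\Ps}{\mathrm{Ps}}

\begin{document}

\title[Selectively sequentially pseudocompact group topologies]
{A short ZFC construction of selectively sequentially pseudocompact group topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dorantes-Aldama and Shakhmatov proved, under the Singular Cardinal Hypothesis, that a pseudocompact Abelian group which is torsion, torsion-free, or free in a variety admits a selectively sequentially pseudocompact group topology. We give a short proof which needs no set-theoretic hypothesis. It rests on one matrix whose entries are convergent sequences. The proof also covers the free groups of all precompact varieties, and a brief additional argument extends the theorem to all Abelian groups.
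\end{abstract}

\maketitle

\section{Introduction}

All group topologies are Hausdorff. A space is \emph{selectively sequentially pseudocompact} (\emph{ssp}) if for every sequence $(U_n)_{n<\omega}$ of non-empty open sets one can choose $x_n\in U_n$ so that $(x_n)$ has a convergent subsequence \cite{DS1}. This property implies strong pseudocompactness, which implies pseudocompactness.

Garc\'ia-Ferreira and Tomita asked whether every pseudocompact Abelian group admits a strongly pseudocompact group topology \cite[Question 2.7]{GT}. Dorantes-Aldama and Shakhmatov asked whether it even admits an ssp group topology \cite[Question 1.5]{DS}, and proved the following.

\begin{known}[\cite{DS}]
Assume the Singular Cardinal Hypothesis (SCH). Let $G$ be free in a variety of Abelian groups, or torsion-free Abelian, or torsion Abelian. If $G$ admits a pseudocompact group topology, then it admits an ssp group topology. Under GCH, the same holds for the free groups of infinite rank in every precompact variety.
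\end{known}

To my knowledge this is the best previous result, and the proof in \cite{DS} is the only one in the literature. The main purpose of this note is to give a simpler proof. It yields the following statement.

\begin{thmA}[ZFC]
Let $G$ admit a pseudocompact group topology, and suppose that $G$ is
\begin{enumerate}
\item[(i)] free in a variety generated by a compact metrizable group, or
\item[(ii)] torsion-free Abelian, or
\item[(iii)] torsion Abelian.
\end{enumerate}
Then $G$ admits an ssp group topology.
\end{thmA}

Item (i) covers all the varieties in the earlier theorem. A variety of Abelian groups is generated by a finite cyclic group $\Z(n)$ or by the circle group $\T$. A variety $\V$ is \emph{precompact} if some zero-dimensional compact metrizable group $H\in\V$ has $\V$-free subgroups of every finite rank. Every law of such an $H$ is a law of $\V$, so $H$ generates $\V$. The zero-dimensional and connected refinements that \cite{DS} gives for these classes also follow; see Remark~\ref{refine}.

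\subsection*{What is simpler}
The overall plan comes from \cite{DS}: find a dense ssp set of free generators, made of convergent sequences, in a power of a compact metrizable group $H$, and embed $G$ around it. Independent sets in such powers were used earlier, for pseudocompactness, in \cite{DiS}.

The central construction in \cite[Lemma 2.3]{DS} enumerates all sequences of basic open sets, which requires a cardinal with $\sigma^\omega=\sigma$. It also enumerates the finite sets of generators, alters the chosen points to make them independent, and checks case by case that convergence survives. A second construction \cite[Lemma 2.4]{DS} enlarges the set, using commutativity and an existence theorem for independent sets from \cite{DiS}.

The new idea is to treat \emph{a whole convergent sequence in $H$ as one coordinate value}. Convergence then holds by definition, and the two remaining requirements become density conditions on the rows and the columns of a matrix. The single formula \eqref{matrix} meets both. It replaces the two constructions and the imported existence theorem, and it removes the need for SCH and GCH. In the torsion case, a direct grouping of summands replaces the structure theory of \cite[Section 4]{DS}. No result of \cite{DS1} or \cite{DS} is used in our proofs.

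Section~\ref{all}, which is not needed for Theorem A, answers both questions above in full.

\begin{thmB}[ZFC]
Every Abelian group that admits a pseudocompact group topology admits an ssp group topology.
\end{thmB}

\section{Standard facts}

A family of points of a power $Z^I$ is \emph{$\omega$-dense} if it projects onto $Z^J$ for every countable $J\subseteq I$. For infinite $\sigma$, the symbol $\Ps(\tau,\sigma)$ means that $\{0,1\}^\sigma$ has an $\omega$-dense subset of cardinality $\tau$. This implies $\cont\le\tau\le2^\sigma$. An infinite cardinal is \emph{admissible} if it is the cardinality of a pseudocompact group. We write $A^{(\tau)}$ for the direct sum of $\tau$ copies of $A$.

\begin{enumerate}
\item[(F1)] If $\tau$ is admissible, then $\Ps(\tau,\sigma)$ holds for some infinite $\sigma$ (Comfort and Robertson \cite{CR}; see \cite[Theorem 3.3]{DiS}).
\item[(F2)] For infinite $\sigma$, a product of at most $2^\sigma$ separable spaces has a dense subset of cardinality at most $\sigma$ (Hewitt--Marczewski--Pondiczery; see \cite[2.3.15]{E}).
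\item[(F3)] A pseudocompact torsion Abelian group is bounded \cite[Corollary 3.9]{DiS}.
\item[(F4)] A bounded Abelian group is a direct sum of cyclic groups. A homomorphism from a subgroup of an Abelian group $G$ to a divisible Abelian group extends to $G$ \cite[Theorems 17.2 and 21.1]{F}.
\end{enumerate}

We may always take $\sigma$ uncountable in (F1). Indeed, $\Ps(\tau,\omega)$ forces $\tau=\cont$, and the countably supported points of $\{0,1\}^{\omega_1}$ witness $\Ps(\cont,\omega_1)$.

Fact (F1) supplies less than the corresponding input to \cite{DS}, which is a cardinal $\sigma$ with $\sigma^\omega=\sigma\le\tau\le2^\sigma$. For such a $\sigma$, any subset of $\{0,1\}^\sigma$ of size $\tau$ containing the countably supported points witnesses $\Ps(\tau,\sigma)$.

Finite spaces are ssp. So are finite products of ssp spaces: shrink the open sets to boxes and pass to a subsequence in each factor in turn.

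\section{The construction}

Let $\V$ be the variety generated by a group $H$. Recall that a subset $S$ of a power of $H$ is a $\V$-free basis of $\langle S\rangle$ exactly when $w(s_1,\dots,s_l)\ne e$ for all distinct $s_1,\dots,s_l\in S$ and every group word $w$ that is not a law of $H$.

\begin{proposition}\label{key}
Let $\V$ be the variety generated by a non-trivial compact metrizable group $H$. Suppose that $\Ps(\tau,\sigma)$ holds with $\sigma$ uncountable. Then $H^\sigma$ has disjoint subsets $X,Y$, each of cardinality $\tau$, such that
\begin{enumerate}
\item[(a)] $X\cup Y$ is a $\V$-free basis of $\langle X\cup Y\rangle$;
\item[(b)] every subspace of $H^\sigma$ containing $X$ is dense and ssp.
\end{enumerate}
\end{proposition}

\begin{proof}
Let
\[
Z=\{z\in H^{\omega+1}: z(n)\to z(\omega)\text{ as }n\to\infty\}.
\]
As a subspace of $H^{\omega+1}$, it is separable metrizable, so $|Z|\le\cont$. Put $R=\tau\times\omega_1$ and $I=\sigma\times\omega_1$. Then $|R|=\tau$ and $|I|=\sigma$, so we may work in $H^I$. Choose
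\[
\text{an $\omega$-dense family }(a_\alpha)_{\alpha<\tau}\text{ in }Z^I
\qquad\text{and}\qquad
\text{a dense family }(b_\beta)_{\beta<\sigma}\text{ in }Z^R .
\]
To get the first, take an $\omega$-dense subset of $\{0,1\}^{\omega\times I}=(\{0,1\}^\omega)^I$ of size $\tau$, and apply a surjection $\{0,1\}^\omega\to Z$ in each coordinate. The second exists by (F2), since $\tau\le2^\sigma$.

For $r=(\alpha,\xi)\in R$ and $i=(\beta,\eta)\in I$, define $M(r,i)\in Z$ by
\begin{equation}\label{matrix}
M(r,i)=
\begin{cases}
a_\alpha(i)&\text{if }\eta<\xi,\\
b_\beta(r)&\text{if }\eta\ge\xi.
\end{cases}
\end{equation}
For $r\in R$ and $n\le\omega$, define $x_{r,n}\in H^I$ by $x_{r,n}(i)=M(r,i)(n)$. Convergence in $H^I$ is coordinatewise, so $x_{r,n}\to x_{r,\omega}$ for every $r$. Let $X$ consist of the points $x_{(\alpha,\xi),n}$ with $\xi>0$, and $Y$ of those with $\xi=0$.

(a) Let $(r_1,n_1),\dots,(r_l,n_l)\in R\times(\omega+1)$ be distinct, and let $w(t_1,\dots,t_l)$ be a word that is not a law of $H$. The set
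\[
\bigl\{b\in Z^R: w\bigl(b(r_1)(n_1),\dots,b(r_l)(n_l)\bigr)\ne e\bigr\}
\]
is open. It is non-empty, because the limit and finitely many terms of a convergent sequence can be prescribed arbitrarily. Hence it contains some $b_\beta$. Take $\eta<\omega_1$ above the second coordinates of $r_1,\dots,r_l$, and put $i=(\beta,\eta)$. By \eqref{matrix}, $x_{r_j,n_j}(i)=b_\beta(r_j)(n_j)$ for all $j$. So the $i$th coordinate of $w(x_{r_1,n_1},\dots,x_{r_l,n_l})$ is not $e$. This proves (a). The case $w=t_1t_2^{-1}$ shows that the points $x_{r,n}$ are pairwise distinct, so $X$ and $Y$ are disjoint and have cardinality $\tau$.

(b) Let $U_n$, $n<\omega$, be non-empty basic open subsets of $H^I$. Together they depend on a countable set $J\subseteq I$ of coordinates. Pick $u_n\in U_n$. Since $H^J$ is compact metrizable, some subsequence $(u_{n_k}|_J)_k$ converges. Thus for each $i\in J$ there is $z_i\in Z$ with $z_i(k)=u_{n_k}(i)$ for all $k<\omega$. Choose $\alpha$ with $a_\alpha(i)=z_i$ for all $i\in J$. Choose $0<\xi<\omega_1$ with $J\subseteq\sigma\times\xi$, and put $r=(\alpha,\xi)$. By \eqref{matrix}, $x_{r,k}$ agrees with $u_{n_k}$ on $J$. Therefore
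\[
x_{r,k}\in X\cap U_{n_k}\quad(k<\omega),\qquad x_{r,k}\to x_{r,\omega}\in X .
\]
Taking all $U_n$ equal shows that $X$ is dense. Choosing arbitrary points of $X\cap U_n$ for the remaining indices $n$ shows that every subspace containing $X$ is ssp.
\end{proof}

\section{Proof of Theorem A}

We may assume that $G$ is infinite. Put $\tau=|G|$, and use (F1) to fix an uncountable $\sigma$ with $\Ps(\tau,\sigma)$. In particular, $\tau$ is uncountable.

\medskip
(i) Let $G$ be free in the variety generated by the compact metrizable group $H$. Since $G$ is uncountable, its free basis has cardinality $\tau$. So $G$ is isomorphic to the ssp subgroup $\langle X\rangle$ of $H^\sigma$ given by Proposition~\ref{key}.

\medskip
(ii) Let $F$ be the subgroup generated by a maximal linearly independent subset of $G$. Then $F$ is free Abelian and $G/F$ is torsion. Since $G$ is uncountable and embeds in $\mathbb Q\otimes F$, the rank of $F$ is $\tau$. Proposition~\ref{key} with $H=\T$ gives an isomorphism $F\to\langle X\rangle\subseteq\T^\sigma$. By (F4) it extends to a homomorphism $\varphi\colon G\to\T^\sigma$. Every non-zero element of $G$ has a non-zero multiple in $F$, so $\varphi$ is injective. Its image contains $X$ and is therefore ssp.

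\medskip
(iii) By (F3), $G$ is bounded. Each subgroup $mG$ is a continuous image of $G$, hence pseudocompact. So the next lemma finishes the proof.

\begin{lemma}\label{bounded}
Let $B$ be a bounded Abelian group such that $|mB|$ is finite or admissible for every $m\ge1$. Then $B$ admits an ssp group topology.
\end{lemma}

\begin{proof}
By (F4), $B=\bigoplus_{q\in Q}B_q$, where $Q$ is a finite set of prime powers and $B_q\cong\Z(q)^{(\tau_q)}$. For $q\in Q$, let $q^*$ be the largest multiple of $q$ in $Q$ with $\tau_{q^*}\ge\tau_q$. Collect the summands with the same value of $q^*$ into one block. There are finitely many blocks, so it suffices to give each an ssp group topology.

Consider the block with value $s=p^k$. By maximality,
\begin{equation}\label{top}
\tau_q<\tau_s\quad\text{for every proper multiple $q\in Q$ of $s$.}
\end{equation}
In particular $s^*=s$. So the block is $B_s\oplus C$, where $C$ is a finite sum of groups $B_q$ with $q\mid s$ and $\tau_q\le\tau_s$. If $\tau_s$ is finite, so is the block. Assume that $\tau_s$ is infinite. Then $C$ embeds in $\Z(s)^{(\tau_s)}$.

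Let $m$ be $p^{k-1}$ times the product of the members of $Q$ prime to $p$. Then $mB_s\cong\Z(p)^{(\tau_s)}$, and $mB_q=0$ unless $s\mid q$. By \eqref{top}, $|mB|=\tau_s$, so $\tau_s$ is admissible. Apply (F1) and Proposition~\ref{key} to $\tau_s$ and $H=\Z(s)$. We get $\langle X\cup Y\rangle=\langle X\rangle\oplus\langle Y\rangle$, with both summands isomorphic to $\Z(s)^{(\tau_s)}$. Identify $B_s$ with $\langle X\rangle$ and embed $C$ in $\langle Y\rangle$. The resulting copy of the block contains $X$, so it is ssp.
\end{proof}

\begin{remark}\label{refine}
In (i), $G$ becomes a dense pseudocompact subgroup of $H^\sigma$, where $H$ is any compact metrizable generator of the variety. For a precompact variety we can take $H$ zero-dimensional, and for an Abelian variety we can take $\Z(n)$ or the $2$-adic integers. The topology is then zero-dimensional.

A dense pseudocompact subgroup of a connected, locally connected compact group is itself connected and locally connected \cite[Fact 2.10]{DiS}. So the topology in (ii) has both properties. For absolutely free groups we get both by taking $H=SO(3,\mathbb R)$, which contains a free group of rank two and hence generates the variety of all groups. In particular, \cite[Question 7.1]{DS} has a positive answer.
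\end{remark}

\section{All Abelian groups}\label{all}

Theorem B needs two more published results. Here $r_0$ denotes torsion-free rank and $w$ denotes weight.

\begin{enumerate}
\item[(F5)] If $G$ is a non-torsion pseudocompact Abelian group and $\sigma=\min_{n\ge1}w(nG)$, then $\Ps(r_0(G),\sigma)$ holds (Dikranjan and Giordano Bruno \cite[Theorem 1.18]{DG}).
\item[(F6)] Every Abelian group is a direct sum $A\oplus B$, where $B$ is bounded and $|nA|=|A|$ for all $n\ge1$ (Galindo and Macario \cite[Lemma 4.1]{GM}).
\end{enumerate}

Dikranjan, Dorantes-Aldama and Shakhmatov \cite{DDS} recently used these results to describe the Abelian groups that admit a pseudocompact group topology. The reduction below is of the same kind as theirs, but does not depend on their results.

\begin{proof}[Proof of Theorem B]
Let $G$ be a pseudocompact Abelian group. By Theorem A we may assume that it is not torsion. Put $\tau=r_0(G)$. By (F5) there are $\sigma$ and $n\ge1$ such that $\Ps(\tau,\sigma)$ holds and $|nG|\le2^{w(nG)}\le2^\sigma$. As before, we may replace $\sigma=\omega$ by $\omega_1$.

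Write $G=A\oplus B$ as in (F6). Then $|A|=|nA|\le2^\sigma$. Decompose $B$ into finitely many summands $\Z(q)^{(\tau_q)}$, and move those with $\tau_q\le2^\sigma$ into $A$. We still have $|A|\le2^\sigma$ and $r_0(A)=\tau$. It suffices to give $A$ and $B$ ssp group topologies.

If $mB\ne0$, then $|mB|>2^\sigma\ge|mA|$, so $|mB|=|mG|$ is admissible. Hence Lemma~\ref{bounded} applies to $B$.

For $A$ we argue as in (ii). Take a free subgroup $F\le A$ of rank $\tau$ with $A/F$ torsion, and an isomorphism $F\to\langle X\rangle\subseteq\T^\sigma$ from Proposition~\ref{key}. The group $\T^\sigma$ is divisible and has $2^\sigma$ elements of each prime order. So it contains $\bigoplus_p\Z(p^\infty)^{(2^\sigma)}$, and hence a copy of every torsion Abelian group of size at most $2^\sigma$ \cite[\S\S23--24]{F}. In particular, the torsion subgroup $t(A)$ embeds in $\T^\sigma$.

Since $\langle X\rangle$ is torsion-free, the two embeddings combine to an embedding of $F\oplus t(A)$. Extend it to $\varphi\colon A\to\T^\sigma$ by (F4). Every non-zero element of $A$ has a non-zero multiple in $F\oplus t(A)$, so $\varphi$ is injective. Its image contains $X$ and is therefore ssp.
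\end{proof}

\end{document}
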